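\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tU}{\widetilde U}

\title{The critical radius and the optimal rate for superlensing\\
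of electromagnetic waves using complementary media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the exact radius up to which a spherical lens made of complementary media
magnifies arbitrary objects, for the time-harmonic Maxwell equations. Every passive
object with bounded measurable coefficients inside the critical ball is magnified as
the loss tends to zero, and we obtain the optimal exponent of convergence. Around any
point of the core outside this ball, all sufficiently small objects are cloaked instead.
A vanishing absorption in the inner layer of the lens removes this obstruction. The proofs
combine reflections, reciprocity, and an interpolation inequality for outgoing waves
generated in a small ball.
\end{abstract}

\section{Introduction}

Materials with negative permittivity and permeability go back to Veselago
\cite{Veselago} and were realized by Shelby, Smith, and Schultz \cite{SSS}. That they can
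serve as lenses without a diffraction limit emerged from the work of Nicorovici, McPhedran,
and Milton \cite{NMM}, Pendry \cite{Pendry}, and Ramakrishna and Pendry \cite{RP}. The same
structures can also hide what is placed near them \cite{MN}; see the surveys
\cite{MM,Ng-Survey}. This paper locates the transition between the two effects for the
spherical electromagnetic lens.

Superlensing of inhomogeneous objects for the Maxwell equations was proved by Nguyen
\cite{Ng-Maxwell}. In his theorem the coefficients of the object are real and piecewise
$C^1$, the magnified object does not extend beyond the lens, and the error is
$O(\delta^{1/2})$, where $\delta$ is the loss. More is known for scalar equations. There,
convergence holds for larger objects, up to the radius $r_c$ defined in \eqref{rc} below
(weakly in the limiting case) \cite{Ng-Acoustic}, and the error is $O(\delta)$ when the
image does not extend beyond the lens \cite[Section 2]{Ng-Survey}.

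In the other direction, Milton, Nicorovici, McPhedran, and Podolskiy \cite{MNMP} argued,
in the two dimensional quasistatic regime, that a conducting object has to lie within the
radius $r_c$ to be imaged correctly. Cloaking by anomalous resonance was proved for
finitely many polarizable dipoles in \cite{MN}, and for inclusions which shrink with the
loss in \cite{BS}. For objects of fixed size it was proved by Nguyen, in \cite{Ng-Object}
for scalar equations and in \cite{Ng-DCM} for the Maxwell equations, provided that the
object is close enough to the negative shell. Thus a lens cannot magnify all objects which
nearly fill its core. To our knowledge, the threshold has not been identified for objects
of fixed size.

We use the lens of \cite{Ng-Maxwell}, but leave the radius of the object free. Write
$B(z,r)$ for the open ball of centre $z$ and radius $r$, and $B_r=B(0,r)$. Fix the
magnification $m>1$, the frequency $k>0$, and $\alpha>1$, $r_1>0$. Put
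\[
r_2=m^{1/\alpha}r_1,\qquad r_3=mr_1,\qquad F(x)=r_2^\alpha x/|x|^\alpha .
\]
Then $F$ maps the shell $S=B_{r_2}\setminus B_{r_1}$ onto $B_{r_3}\setminus B_{r_2}$, and
\begin{equation}\label{F-bdry}
F(x)=x\ \text{ on }\partial B_{r_2},\qquad F(x)=mx\ \text{ on }\partial B_{r_1}.
\end{equation}
For a diffeomorphism $T$ and a matrix field $a$, let
$T_*a=(\nabla T\,a\,\nabla T^{\mathsf T}/\det\nabla T)\circ T^{-1}$. With $e_r=x/|x|$,
\[
F^{-1}_*I=-\frac{r_2^\alpha}{|x|^\alpha}
\Big[\frac1{\alpha-1}\,e_r\otimes e_r+(\alpha-1)(I-e_r\otimes e_r)\Big].
\]

Let $r_2/m\le r_0<r_1$. An \emph{object} in $B_{r_0}$ is a pair $(\eps_O,\mu_O)$ of bounded
measurable complex symmetric matrix fields whose real parts are uniformly positive definite
and whose imaginary parts are nonnegative. For $0<\delta<1$ and $0\le\kappa<1$, the object
and the lens form the medium
\begin{equation}\label{medium}
(\eps_\delta,\mu_\delta)=
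\begin{cases}
(\eps_O,\mu_O)&\text{in }B_{r_0},\\
\big((m+i\kappa)I,(m+i\kappa)I\big)&\text{in }B_{r_1}\setminus B_{r_0},\\
\big(F^{-1}_*I+i\delta I,F^{-1}_*I+i\delta I\big)&\text{in }B_{r_2}\setminus B_{r_1},\\
(I,I)&\text{in }\R^3\setminus B_{r_2}.
\end{cases}
\end{equation}
The setting of \cite[Theorem 1]{Ng-Maxwell} is $\kappa=0$ and $mr_0=r_2$. The magnified
object is the medium
\[
(\hat\eps,\hat\mu)=\big(m^{-1}\eps_O(\cdot/m),m^{-1}\mu_O(\cdot/m)\big)\ \text{ in }B_{mr_0},
\qquad(\hat\eps,\hat\mu)=(I,I)\ \text{ elsewhere}.
\]
Given a compactly supported $j\in L^2(\R^3)$ which vanishes in $B_{mr_0}$, consider
\begin{equation}\label{maxwell}
\nabla\times E=ik\mu H,\qquad\nabla\times H=-ik\eps E+j\qquad\text{in }\R^3,
\end{equation}
with the outgoing condition $E\times x+|x|H=O(1/|x|)$. We denote by $(E_\delta,H_\delta)$,
$(\hat E,\hat H)$, and $(E^v,H^v)$ outgoing solutions in $H_{\rm loc}(\curl,\R^3)$ for the
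media $(\eps_\delta,\mu_\delta)$, $(\hat\eps,\hat\mu)$, and $(I,I)$, respectively. Unique
continuation can fail for rough coefficients \cite{Demchenko}, so the first two fields need
not be unique. However, they exist and are unique outside $B_{mr_0}$
(Lemma~\ref{lem-wp}), and any choice will do.

The critical radius and the exponent which governs our estimates are
\begin{equation}\label{rc}
r_c=\frac{\sqrt{r_2r_3}}{m},\qquad s(r)=\frac{\ln(r_3/r)}{\ln(r_3/r_2)}\quad(0<r<r_3).
\end{equation}
Thus $s(r_2)=1$ and $s(mr_c)=1/2$. For $\alpha=2$ one has $r_c=\sqrt{r_1^3/r_2}$.
Throughout, $R\ge2r_3$ is fixed. The constants $C$ may depend on the lens, $k$, $R$, and
the object, but not on $\delta$, $\kappa$, or $j$.

Our first theorem extends superlensing up to the critical radius.

\begin{theorem}\label{thm-lens}
Let $\kappa=0$ and $r_2/m\le r_0\le r_c$. Set $s=s(mr_0)\in[1/2,1]$ and
$\sigma=r_2r_3/(mr_0)\in[\sqrt{r_2r_3},r_3]$. For every object in $B_{r_0}$ and every
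$j\in L^2(\R^3)$ vanishing outside $B_R\setminus B_\sigma$,
\begin{equation}\label{est-lens}
\|(E_\delta,H_\delta)-(\hat E,\hat H)\|_{H(\curl,B_R\setminus B_\sigma)}
\le C\delta^{2s-1}\|j\|_{L^2}.
\end{equation}
If $s<1$, the left-hand side is $o(\delta^{2s-1})$ as $\delta\to0$ for each fixed $j$. In
particular it tends to $0$ also when $r_0=r_c$.
\end{theorem}

In the setting of \cite{Ng-Maxwell}, the error is therefore $O(\delta)$ rather than
$O(\delta^{1/2})$, and no regularity of the object is needed. For larger objects, the source
and the observer may also enter $B_{r_3}$. When $r_0=r_c$ we have $\sigma=mr_0$, so they
may be anywhere outside the image. Sources closer to the shell than $\sqrt{r_2r_3}$ belong
to the regime in which the dissipated power can blow up; see \cite{Ng-Source}.

The second theorem shows that neither the radius nor the exponent can be improved. We say
that an object is \emph{supported} in a set if $(\eps_O,\mu_O)=(mI,mI)$ outside that set.

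\begin{theorem}\label{thm-sharp}
Let $\kappa=0$, $0<|z|<r_1$, $s=s(m|z|)$, and $\gamma>0$. There is $\eta\in(0,r_1-|z|)$,
depending only on the lens, $k$, $|z|$, and $\gamma$, such that the following holds for every
object supported in $B(z,\eta)$ and every $j\in L^2(\R^3)$ vanishing outside
$B_R\setminus B_{r_3}$.
\begin{enumerate}
\item[a)] If $|z|>r_c$ and $\gamma<1-2s$, the object is cloaked:
\[
\|(E_\delta,H_\delta)-(E^v,H^v)\|_{H(\curl,B_R\setminus B_{r_3})}
\le C\delta^{1-2s-\gamma}\|j\|_{L^2}.
\]
\item[b)] If $|z|<r_c$, the object is real, and $(\hat E,\hat H)\not\equiv(E^v,H^v)$ in
$B_R\setminus B_{r_3}$, then there is $c>0$, independent of $\delta$, such that
\[
\|(E_\delta,H_\delta)-(\hat E,\hat H)\|_{H(\curl,B_R\setminus B_{r_3})}
\ge c\,\delta^{2s-1+\gamma}.
\]
\end{enumerate}
Here $C$ and $c$ may also depend on $z$ and $\gamma$, and $c$ on $j$.
\end{theorem}

\begin{corollary}\label{cor}
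Let $\kappa=0$. The convergence $(E_\delta,H_\delta)\to(\hat E,\hat H)$ in
$H(\curl,B_R\setminus B_{r_3})$ holds for all objects in $B_{r_0}$ and all sources in
$B_R\setminus B_{r_3}$ if and only if $r_0\le r_c$. For no $r_0\in[r_2/m,r_c]$ can the
exponent $2s-1$ in \eqref{est-lens} be increased. Both assertions remain true if only
smooth, real, isotropic objects are admitted.
\end{corollary}

The obstruction beyond $r_c$ disappears if the inner layer absorbs slightly.

\begin{theorem}\label{thm-damped}
Let $r_2/m\le r_0<r_1$, $s=s(mr_0)\in(0,1]$, and $0<\kappa<1$. For every object in $B_{r_0}$
and every $j\in L^2(\R^3)$ vanishing outside $B_R\setminus B_{r_3}$,
\[
\|(E_\delta,H_\delta)-(\hat E,\hat H)\|_{H(\curl,B_R\setminus B_{r_3})}
\le C\big(\kappa+\delta^s\kappa^{s-1}\big)\|j\|_{L^2}.
\]
In particular, the choice $\kappa=\delta^{s/(2-s)}$ gives the error $O(\delta^{s/(2-s)})$.
\end{theorem}

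With this choice of $\kappa$, which does not depend on the object, the inner layer can be
arbitrarily thin. That the ratio of the losses in different layers affects anomalous
resonance was observed for a quasistatic slab in \cite{Meklachi}. We do not claim that the
rate in Theorem~\ref{thm-damped} is optimal.

All three proofs start from the reflecting technique of \cite{Ng-Compl,Ng-Maxwell}. For
Theorems~\ref{thm-lens} and \ref{thm-damped} we build approximate solutions by cutting off
multipole series at an order comparable to $\ln(1/\delta)$. Such cut-offs appear in the
variational approach of Kohn, Lu, Schweizer, and Weinstein \cite{KLSW}, and they play the
role of the removal of localized singularities in \cite{Ng-Acoustic}. Reciprocity then
bounds the error by a product of two residuals. For Theorem~\ref{thm-sharp}, we show that
the multipoles of high order radiated by the object are small. The main new tool,
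Lemma~\ref{lem-small}, says that these multipoles control the whole wave when it is
generated in a small ball away from the origin. It replaces the three-sphere inequalities
with partial data of \cite{Ng-DCM} and yields the exact exponent.

Section~\ref{sect-2} sets up the reflections and a comparison estimate.
Theorems~\ref{thm-lens} and \ref{thm-damped} are proved in Section~\ref{sect-3}, and
Theorem~\ref{thm-sharp} and Corollary~\ref{cor} in Section~\ref{sect-4}. The appendix treats
solvability for rough coefficients.

\section{Reflections and approximate solutions}\label{sect-2}

For $U=(E,H)$ put $PU=(i\nabla\times H,-i\nabla\times E)$. With the block diagonal matrix
$A=\operatorname{diag}(\eps,\mu)$, system \eqref{maxwell} reads $(P-kA)U=f$ with $f=(ij,0)$.
We allow arbitrary $\C^6$-valued sources $f$, and write $A_\delta$ and $\hat A$ for the
media $(\eps_\delta,\mu_\delta)$ and $(\hat\eps,\hat\mu)$. A \emph{free solution} is a
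solution of $(P-k)U=0$. For free solutions, the $L^2$ and $H(\curl)$ norms on a given open
set are equivalent, so it suffices to prove all three theorems in $L^2$. We set
\[
\lambda=r_3/r_2,\qquad\rho=mr_0,\qquad\Omega=B_{r_3}\setminus B_{r_2}.
\]

We use the Hermitian product $\langle\cdot,\cdot\rangle$ of $\C^6$ and the forms
\begin{gather*}
[U,U']_D=\int_D(E\cdot E'-H\cdot H'),\qquad[U,U']=[U,U']_{\R^3},\\
\cB_r(U,U')=i\int_{\partial B_r}(E\times H'-E'\times H)\cdot e_r,\qquad
\Fl_r(U)=\re\int_{\partial B_r}(E\times\bar H)\cdot e_r .
\end{gather*}
The last two depend only on tangential traces. By the trace theorem in $H(\curl)$
\cite{BCS}, they are continuous when each argument is measured in the $H(\curl)$ norm of an
annulus adjacent to $\partial B_r$, on either side. By the same theorem, tangential traces on
the boundary of an annulus can be lifted to $H(\curl)$ with control of the norm.

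If $A$ is symmetric and block diagonal, integration by parts gives
\begin{equation}\label{green}
[(P-kA)U,U']_{B_b\setminus B_a}-[U,(P-kA)U']_{B_b\setminus B_a}=\cB_b(U,U')-\cB_a(U,U'),
\end{equation}
without the last term if $a=0$. If $(P-kA)U=f$ in $B_r$, it also gives
\begin{equation}\label{energy}
\Fl_r(U)+k\int_{B_r}\im\langle AU,U\rangle=-\im\int_{B_r}\langle f,U\rangle .
\end{equation}
For outgoing free solutions $U,U'$ outside $B_r$ we have $\cB_r(U,U')=0$ and
$\Fl_r(U)\ge0$. By Rellich's lemma, $\Fl_r(U)=0$ only if $U=0$ outside $B_r$
\cite[Chapter 6]{CK}.

For compactly supported $f\in L^2$, the unique outgoing solution of $(P-k)U=f$ is
\begin{equation}\label{resolvent}
\cR f=(P+k+k^{-1}\nabla\dive)(\Phi*f),\qquad\Phi(x)=\frac{e^{ik|x|}}{4\pi|x|},
\end{equation}
where $\nabla\dive$ acts on each of the two blocks. The operator $\cR$ is bounded on
$L^2(B_R)$, and $[\cR f,f']=[f,\cR f']$ by \eqref{green}.

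\subsection{Some preliminary lemmas}

The first lemma replaces the usual well-posedness statement. It is proved in the appendix.

\begin{lemma}\label{lem-wp}
Let $\cO$ be a ball and let $A=\operatorname{diag}(\eps,\mu)$ be bounded, measurable, and
symmetric, with $\im A\ge0$ and $A=I$ outside $\cO$. Assume that
$\re\langle e^{-i\vartheta}A(x)\xi,\xi\rangle\ge c|\xi|^2$ for some $\vartheta\in\R$ and
$c>0$, for all $\xi\in\C^6$ and a.e.\ $x\in\R^3$. If $f\in L^2$ has compact support and
vanishes in $\cO$, then $(P-kA)U=f$ has an outgoing solution, and any two such solutions
agree outside $\cO$. One can choose $U$ to depend linearly on $f$ and to satisfy
\begin{equation}\label{est-wp}
\|U-\cR f\|_{L^2(B_R)}\le C\|\cR f\|_{L^2(\cO)} .
\end{equation}
\end{lemma}

The lemma applies to $A_\delta$ with $\cO=B_{r_2}$ and $\vartheta<\pi/2$ close to $\pi/2$.
It also applies to $\hat A$ with $\cO=B_\rho$ and $\vartheta=0$. In the latter case we denote
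the chosen solution by $\hat U[f]$, and the scattered field by $W[f]=\hat U[f]-\cR f$.

Next we unfold the lens. For a field $U$ on $\R^3$, define $U^{(1)}$ on $\Omega$ and
$U^{(2)}$ on $B_{r_3}$ by
\[
U^{(1)}(F(x))=\nabla F(x)^{-\mathsf T}U(x)\quad(x\in S),\qquad U^{(2)}(x)=m^{-1}U(x/m),
\]
where the matrix acts on each block. Let $M=\operatorname{diag}(F_*I,F_*I)$, which is
bounded on $\Omega$.

\begin{lemma}\label{lem-unfold}
A field $U$ belongs to $H_{\rm loc}(\curl,\R^3)$ if and only if its restriction to
$\R^3\setminus B_{r_2}$, $U^{(1)}$, and $U^{(2)}$ are in $H(\curl)$ on bounded parts of their
domains, and the tangential traces satisfy
\[
U=U^{(1)}\ \text{ on }\partial B_{r_2},\qquad U^{(1)}=U^{(2)}\ \text{ on }\partial B_{r_3}.
\]
In that case $g=(P-kA_\delta)U$ satisfies, for $x\in S$ and $x\in B_{r_1}$ respectively,
\begin{align*}
\big((P-k-ik\delta M)U^{(1)}\big)(F(x))&=\nabla F(x)g(x)/\det\nabla F(x),\\
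\big((P-k\hat A-ik\kappa m^{-1}\mathbf 1_{B_{r_3}\setminus B_\rho})U^{(2)}\big)(mx)&=m^{-2}g(x).
\end{align*}
\end{lemma}

\begin{proof}
Recall the change of variables rule \cite[Lemma 7]{Ng-Maxwell}. If $(P-kA)U=g$ and $T$ is a
diffeomorphism, then $(\nabla T^{-\mathsf T}U)\circ T^{-1}$ solves the system with
coefficients $T_*A$ and source $(\nabla T\,g/\det\nabla T)\circ T^{-1}$. Its tangential
trace is the tangential trace of $U$, transported as a one-form by the restriction of $T$ to
the boundary. Apply this to $F$ on $S$ and to $x\mapsto mx$ on $B_{r_1}$, and use
\eqref{F-bdry}.
\end{proof}

For $n\ge0$, let $Q_n$ be the orthogonal projection, in the angular variable and on each
block, onto the span of the fields $Ye_r$, $\nabla_{\mathbb S^2}Y$, and
$e_r\times\nabla_{\mathbb S^2}Y$, where $Y$ is a spherical harmonic of degree $n$. These are
the projections onto the isotypic components for the action of rotations. They commute with
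$P$, $\cR$, and complex conjugation, and give an orthogonal decomposition of $L^2$ on every
ball or annulus centred at $0$. The Cartesian components of $Q_nU$ contain only scalar
spherical harmonics of degrees $n-1$, $n$, $n+1$. We write $Q_{\le N}$ and $Q_{>N}$ for the
corresponding sums.

The spherical Bessel and Hankel functions satisfy \cite[Section 2.4]{CK}
\begin{equation}\label{bessel}
j_l(t)=\frac{t^l}{(2l+1)!!}\big(1+O(1/l)\big),\qquad
h_l(t)=\frac{(2l-1)!!}{i\,t^{l+1}}\big(1+O(1/l)\big),
\end{equation}
uniformly on compact subsets of $[0,\infty)$ and $(0,\infty)$, respectively.

\begin{lemma}\label{lem-modes}
Let $a>0$ and $0<r<R$. The constants below do not depend on $n$.
\begin{enumerate}
\item[i)] If $X$ is a free solution in $B_a$, then $Q_nX$ extends to a free solution in
$\R^3$, and
\[
\|Q_nX\|_{L^2(B_r)}\le C(r/a)^n\|Q_nX\|_{L^2(B_a)}.
\]
\item[ii)] If $W$ is an outgoing free solution outside $\bar B_a$, then $Q_nW$ extends to a
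free solution in $\R^3\setminus\{0\}$, and
\[
\|Q_nW\|_{L^2(B_R\setminus B_r)}\le C(a/r)^n\|Q_nW\|_{L^2(B_{2a}\setminus B_a)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cartesian components of free solutions solve the Helmholtz equation. Hence each component of
$Q_nX$ is an orthogonal sum of terms $j_l(k|x|)Y_l(e_r)$, with $Y_l$ a spherical harmonic of
degree $l$ and $|l-n|\le1$. The same holds for $Q_nW$ with $h_l$ in place of $j_l$. These
formulas define the extensions, which are free solutions by analyticity. For large $l$, the
estimates for each term follow by integrating \eqref{bessel}. For the finitely many other
$l$ they hold because $j_l$ and $h_l$ vanish on no interval.
\end{proof}

\subsection{A comparison estimate}

Let $\ell=\delta\mathbf 1_S+\kappa\mathbf 1_{B_{r_1}\setminus B_{r_0}}$, so that
$\im A_\delta\ge\ell I$. Sources defined on a subset of $\R^3$ are extended by zero.

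\begin{proposition}\label{pro-comp}
Let $r_2\le\sigma<R$ and $\cE_*>0$. Suppose that to each $f\in L^2(B_R\setminus B_\sigma)$ one
can associate an outgoing field $\tU\in H_{\rm loc}(\curl,\R^3)$ and a number
$\cE(f)\le\cE_*\|f\|_{L^2}$ such that the residual $g=(P-kA_\delta)\tU-f$ vanishes where
$\ell=0$, and
\[
\|\ell^{1/2}\tU\|_{L^2}+\|\ell^{-1/2}g\|_{L^2(\{\ell>0\})}\le\cE(f).
\]
Then every outgoing solution of $(P-kA_\delta)U=f$ satisfies
\[
\|U-\tU\|_{L^2(B_R\setminus B_\sigma)}\le(1+1/k)\,\cE_*\,\cE(f).
\]
\end{proposition}

\begin{proof}
The field $V=\tU-U$ is outgoing and $(P-kA_\delta)V=g$. By \eqref{energy},
$k\|\ell^{1/2}V\|_{L^2}^2\le\cE(f)\|\ell^{1/2}V\|_{L^2}$, that is,
$\|\ell^{1/2}V\|_{L^2}\le\cE(f)/k$. Let $f'\in L^2(B_R\setminus B_\sigma)$, with associated
field $\tU'$ and residual $g'$. Formula \eqref{green} on a large ball gives
$[V,f']=[g,\tU']-[V,g']$. Therefore $|[V,f']|\le(1+1/k)\,\cE(f)\,\cE(f')$, and we take the
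supremum over $\|f'\|_{L^2}\le1$.
\end{proof}

\section{Proofs of Theorems \ref{thm-lens} and \ref{thm-damped}}\label{sect-3}

\begin{proof}[Proof of Theorem \ref{thm-lens}]
The definitions of $s$ and $\sigma$ give
\begin{equation}\label{ratios}
\frac{r_3}{\sigma}=\frac{\rho}{r_2}=\lambda^{1-s},\qquad
\frac{r_2}{\sigma}=\frac{\rho}{r_3}=\lambda^{-s},\qquad
\frac{\rho}{\sigma}=\lambda^{1-2s}\le1 .
\end{equation}
Let $N$ be the least integer with $\lambda^{-N}\le\delta$, so that $\lambda^{-N}$ is comparable
to $\delta$. Let $f\in L^2(B_R\setminus B_\sigma)$, and let $U$ be an outgoing solution of
$(P-kA_\delta)U=f$.

\medskip
\noindent\underline{Step 1: Truncation.} Put $W=W[Q_{\le N}f]$, and define
\begin{gather*}
b_n^2=\|Q_n\cR f\|_{L^2(B_\sigma)}^2+\|Q_nW\|_{L^2(B_{2\rho}\setminus B_\rho)}^2,\\
\cN^2=\sum_{n\le N}\lambda^{-2(1-s)(N-n)}b_n^2+\sum_{n>N}b_n^2 .
\end{gather*}
By \eqref{est-wp}, $\cN\le C\|f\|_{L^2}$. Moreover,
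\begin{equation}\label{N-zero}
\cN\to0\ \text{ as }\delta\to0,\ \text{ if $s<1$ and $f$ is fixed}.
\end{equation}
Indeed, $W\to W[f]$ in $L^2(B_{2\rho})$ by \eqref{est-wp}, so the sequence $(b_n)$ converges
in the space of square summable sequences. The weights in $\cN^2$ are at most $1$ and tend
to $0$ for each fixed $n$.

Using Lemma~\ref{lem-modes}, let $X$ be the free solution in $\R^3$ which equals
$Q_{\le N}\cR f$ in $B_\sigma$. Let $Y$ be the free solution in $\R^3\setminus\{0\}$ which
equals $Q_{\le N}W$ outside $B_\rho$. That lemma and \eqref{ratios} give
\begin{gather}
\|X\|_{L^2(\Omega)}+\|Y\|_{L^2(\Omega)}
\le C\Big(\sum_{n\le N}\lambda^{2(1-s)n}b_n^2\Big)^{1/2}\le C\delta^{s-1}\cN,\label{low}\\
\|Q_{>N}\cR f\|_{L^2(B_{r_2})}+\|Q_{>N}W\|_{L^2(B_{2r_3}\setminus B_{r_3})}
\le C\lambda^{-sN}\cN\le C\delta^s\cN.\label{high}
\end{gather}
The two fields in \eqref{high} are free solutions on the sets indicated. Hence there is
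$Z\in H(\curl,\Omega)$ which has the tangential trace of $Q_{>N}\cR f$ on $\partial B_{r_2}$,
has that of $Q_{>N}W$ on $\partial B_{r_3}$, and satisfies
$\|Z\|_{H(\curl,\Omega)}\le C\delta^s\cN$.

\medskip
\noindent\underline{Step 2: The approximate solution.} Define $\tU$ by
\[
\tU=\cR f+Y\ \text{ in }\R^3\setminus B_{r_2},\qquad
\tU^{(1)}=X+Y+Z\ \text{ in }\Omega,\qquad
\tU^{(2)}=X+W\ \text{ in }B_{r_3}.
\]
The traces match by the choice of $Z$, so $\tU\in H_{\rm loc}(\curl,\R^3)$ by
Lemma~\ref{lem-unfold}, and $\tU$ is outgoing. Outside $B_{r_2}$ we have $(P-k)\tU=f$. Since
$\rho\le\sigma$,
\[
(P-k\hat A)W=k(\hat A-I)\cR Q_{\le N}f=k(\hat A-I)X,
\]
and thus $(P-k\hat A)\tU^{(2)}=0$. The residual $g$ is therefore supported in $S$, where it
corresponds to $(P-k)Z-ik\delta M\tU^{(1)}$. By \eqref{low} and the bound on $Z$,
\[
\|\tU\|_{L^2(S)}\le C\delta^{s-1}\cN,\qquad\|g\|_{L^2(S)}\le C\delta^s\cN .
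\]
Proposition~\ref{pro-comp} applies with $\cE(f)=C\delta^{s-1/2}\cN$ and
$\cE_*=C\delta^{s-1/2}$, and yields
\[
\|U-\tU\|_{L^2(B_R\setminus B_\sigma)}\le C\delta^{2s-1}\cN .
\]

\medskip
\noindent\underline{Step 3: Conclusion.} Outside $B_\sigma$ we have
$\hat U[f]-\tU=W[Q_{>N}f]+Q_{>N}W$. By \eqref{est-wp} and Lemma~\ref{lem-modes},
\begin{align*}
\|\hat U[f]-\tU\|_{L^2(B_R\setminus B_\sigma)}
&\le C\|Q_{>N}\cR f\|_{L^2(B_\rho)}+\|Q_{>N}W\|_{L^2(B_R\setminus B_\sigma)}\\
&\le C(\rho/\sigma)^N\cN\le C\delta^{2s-1}\cN .
\end{align*}
Hence $\|U-\hat U[f]\|_{L^2(B_R\setminus B_\sigma)}\le C\delta^{2s-1}\cN$. Both assertions of
the theorem follow, the second one by \eqref{N-zero}.
\end{proof}

When $\kappa>0$, the correction $Z$ can be placed in the inner layer instead of the shell.

\begin{proof}[Proof of Theorem \ref{thm-damped}]
Let $q=(\delta\kappa)^{1/2}$, and let $N$ be the least integer with $\lambda^{-N}\le q$. For
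$f\in L^2(B_R\setminus B_{r_3})$ put $W=W[f]$, and let $Y$ be the extension of $Q_{\le N}W$ to
$\R^3\setminus\{0\}$. Since $\rho/r_2=\lambda^{1-s}$ and $\rho/r_3=\lambda^{-s}$,
Lemma~\ref{lem-modes} gives
\begin{equation}\label{damped-modes}
\|Y\|_{L^2(\Omega)}\le Cq^{s-1}\|f\|_{L^2},\qquad
\|Q_{>N}W\|_{L^2(B_R\setminus B_{r_3})}\le Cq^s\|f\|_{L^2}.
\end{equation}
Choose $Z\in H(\curl,B_{r_3})$ which vanishes in $B_\rho$, has the tangential trace of
$Q_{>N}W$ on $\partial B_{r_3}$, and satisfies
$\|Z\|_{H(\curl,B_{r_3})}\le Cq^s\|f\|_{L^2}$. Define
\[
\tU=\cR f+Y\ \text{ in }\R^3\setminus B_{r_2},\qquad
\tU^{(1)}=\cR f+Y\ \text{ in }\Omega,\qquad
\tU^{(2)}=\hat U[f]-Z\ \text{ in }B_{r_3}.
\]
Again the traces match. The residual vanishes in $B_{r_0}$ and outside $B_{r_2}$. It
corresponds to $-ik\delta M\tU^{(1)}$ in the shell, and to
$-(P-k)Z-ik\kappa m^{-1}\tU^{(2)}$ in the inner layer. So Proposition~\ref{pro-comp} applies
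with $\sigma=r_3$, $\cE(f)=\cE_*\|f\|_{L^2}$, and
\[
\cE_*^2=C\big(\delta q^{2s-2}+\kappa+\kappa^{-1}q^{2s}\big)
=C\big(\kappa+2\delta^s\kappa^{s-1}\big).
\]
Finally, $\hat U[f]-\tU=Q_{>N}W$ outside $B_{r_3}$. This term is controlled by
\eqref{damped-modes}, because $q^s$ is the geometric mean of $\kappa$ and
$\delta^s\kappa^{s-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{sect-4}

\subsection{Outgoing waves generated in a small ball}

For a scalar function $w$, let $w_{\ge N}$ be the part of its expansion in spherical harmonics
about the origin which has degree at least $N$. For a point source at $z$, the size of
$w_{\ge N}$ near $\partial B_{r_3}$ is roughly $(|z|/r_3)^N$. The next lemma says that
cancellations within a small ball around $z$ cannot make it much smaller. It is related in
spirit to approximation by incomplete polynomials \cite{Lorentz} and to the uncertainty
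principles for far fields in \cite{GS}, but uses neither.

\begin{lemma}\label{lem-small}
Let $0<|z|<r_3$ and $0<\tau<1$. There is $\eta\in(0,(r_3-|z|)/3)$, depending only on $k$,
$r_3$, $|z|$, and $\tau$, such that every outgoing solution of $\Delta w+k^2w=0$ in
$\R^3\setminus\overline{B(z,\eta)}$ satisfies, for all $N\ge1$,
\[
\|w\|_{L^2(B_R\setminus B_{r_3})}\le
Ce^{\tau N}\Big(\frac{r_3}{|z|}\Big)^N\|w_{\ge N}\|_{L^2(B_{2r_3}\setminus B_{r_3})}
+Ce^{-N/\tau}\|w\|_{L^2(B(z,3\eta)\setminus B(z,\eta))},
\]
with $C$ independent of $w$ and $N$.
\end{lemma}

\begin{proof}
We may assume that $z=(0,0,|z|)$. Put $d=r_3-|z|$ and $b=k|z|/2$. The parameters
$\theta\in(0,1/4)$ and $\beta\in(0,1/2)$ will be chosen at the end. Given these, fix $\eta$
so small that
\begin{equation}\label{eta}
4e\eta/(\theta|z|)\le\beta,\qquad4\eta/d\le\beta .
\end{equation}
In this proof $C_0\ge1$ denotes constants depending only on $k$, $r_3$, and $|z|$, whereas
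$C$ may also depend on $R$, $\tau$, $\theta$, $\beta$, and $\eta$.

Multiplying $w$ by a cut-off function and using interior estimates, we can write $w=\Phi*g$
outside $B(z,2\eta)$, where $g$ is supported in $B(z,2\eta)$ and
\[
\Gamma:=\|g\|_{L^1}\le C\|w\|_{L^2(B(z,3\eta)\setminus B(z,\eta))}.
\]
Since $\|w\|_{L^2(B_R\setminus B_{r_3})}\le C\Gamma$, it is enough to consider large $N$. Put
$L=\lceil\theta N\rceil$, so that $3L\le N$, and
$\Lambda=\|w_{\ge N}\|_{L^2(B_{2r_3}\setminus B_{r_3})}$. Introduce the entire functions on
$\C^3$
\[
\cF(\omega)=\int e^{-ik\omega\cdot y}g(y)\,dy,\qquad\cG(\omega)=e^{ik\omega\cdot z}\cF(\omega),
\]
and let $\cF_l$, $\cG_l$ be the components of degree $l$ of their restrictions to
$\mathbb S^2$. The addition theorem and the Jacobi--Anger expansion \cite[Section 2.4]{CK}
give, for $|x|\ge r_3$,
\begin{equation}\label{expansions}
w(x)=\frac{ik}{4\pi}\sum_{l\ge0}i^lh_l(k|x|)\,\cF_l\Big(\frac x{|x|}\Big)
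=\frac{ik}{4\pi}\sum_{l\ge0}i^lh_l(k|x-z|)\,\cG_l\Big(\frac{x-z}{|x-z|}\Big).
\end{equation}
By \eqref{bessel} and $(2l-1)!!\ge2^ll!/(2\sqrt l)$, the norm of $h_l(k\,\cdot)$ in
$L^2(r_3,2r_3)$ is at least $l!\,(2/(kr_3))^l/(Cl)$. Since
$\|\cF_l\|_{L^\infty(\mathbb S^2)}\le\sqrt{2l+1}\,\|\cF_l\|_{L^2(\mathbb S^2)}$, the first
expansion yields
\begin{equation}\label{Fl}
\|\cF_l\|_{L^\infty(\mathbb S^2)}\le C\Lambda\,l^2\,\frac{(kr_3/2)^l}{l!}\qquad(l\ge N).
\end{equation}

\medskip
\noindent\underline{Step 1: Restriction to great circles through the pole.} Fix a unit vector
$v\in\R^2$; all estimates will be uniform in $v$. For $t\in\C$ put
$\omega(t)=(v\sin t,\cos t)$ and $u=-ibe^{it}$. Then $-ik\,\omega(t)\cdot z=u-b^2/u$. Define
Laurent series on $\C\setminus\{0\}$ by
\[
\cF(\omega(t))=\sum_{n\in\mathbb Z}a_nu^n,\qquad
\varphi(u):=e^{-u}\cF(\omega(t))=e^{-b^2/u}\cG(\omega(t))=\sum_{p\in\mathbb Z}c_pu^p .
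\]
The function $\cF_l(\omega(t))$ is a trigonometric polynomial of degree at most $l$ in $t$.
Hence $b^n|a_n|\le\sum_{l\ge n}\|\cF_l\|_{L^\infty(\mathbb S^2)}$, and \eqref{Fl} gives
\begin{equation}\label{an}
n!\,|a_n|\le C\Lambda\,n^2(r_3/|z|)^n\qquad(n\ge N).
\end{equation}

Next, $|\im\omega(t)|=\sinh|\im t|\le(|u|/b+b/|u|)/2$. With $\eta_1=2\eta/|z|\le1$, it follows
that
\[
|\varphi(u)|\le\Gamma\exp\big(\eta_1|u|+2b^2/|u|\big).
\]
Cauchy's estimates on the circles $|u|=p/\eta_1$ and $|u|=1/p$ give, for $p\ge1$,
\[
|c_p|\le C\Gamma(e\eta_1/p)^p,\qquad|c_{-p}|\le C\Gamma(C_0/p)^p .
\]
By \eqref{eta}, for large $N$ we obtain
\begin{equation}\label{tail}
\sum_{p>L}\big((2N)^p|c_p|+|c_{-p}|\big)\le C\Gamma\beta^L .
\end{equation}
Multiplying the series of $\varphi$ by that of $e^u$ gives
$n!\,a_n=\sum_{p\le n}c_p\,n!/(n-p)!$. From \eqref{an} and \eqref{tail} we deduce, for
$N\le n\le N+2L$,
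\begin{equation}\label{K}
\Big|\sum_{|p|\le L}c_p\frac{n!}{(n-p)!}\Big|\le C\cK,\qquad
\cK:=\Lambda N^2(r_3/|z|)^{N+2L}+\Gamma\beta^L .
\end{equation}

\medskip
\noindent\underline{Step 2: Extrapolation in the order of the multipole.} Consider the
polynomial of degree at most $2L$
\[
\pi(\nu)=\sum_{p=0}^{2L}c_{p-L}\,p!\binom\nu p .
\]
The value $\pi(n+L)$ is $(n+L)!/n!$ times the sum in \eqref{K}. With $\nu_0=N+L$, we thus
have $|\pi(\nu)|\le C(2N)^L\cK$ at the $2L+1$ integers $\nu_0,\dots,\nu_0+2L$. Let
$\mathsf D$ be the forward difference operator. Then
$|\mathsf D^p\pi(\nu_0)|\le C(8N)^L\cK$ for $0\le p\le2L$. Newton's interpolation formula
gives
\[
p!\,c_{p-L}=\mathsf D^p\pi(0)=\sum_{l=0}^{2L-p}\binom{-\nu_0}l\mathsf D^{p+l}\pi(\nu_0).
\]
Moreover,
\[
\sum_{l=0}^{2L}\Big|\binom{-\nu_0}l\Big|=\binom{\nu_0+2L}{2L}\le\binom{2N}{2L}
\le(e/\theta)^{2L}.
\]
Therefore
\[
\sum_{p=0}^{2L}|c_{p-L}|L^{p-L}
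\le C\cK\Big(\frac e\theta\Big)^{2L}\Big(\frac{8N}L\Big)^L\sum_{p\ge0}\frac{L^p}{p!}
\le C(8e^3\theta^{-3})^L\cK .
\]
Together with \eqref{tail}, this bounds $\varphi$ on the circle $|u|=L$. Set $T=L/b$; we may
assume that $T\ge8$. We have obtained
\begin{equation}\label{strip}
|\cG(\omega(t))|\le\Xi:=C(8e^3\theta^{-3})^L\cK
\end{equation}
on the line $\im t=-\ln T$. Replacing $(v,t)$ by $(-v,-t)$ gives the same bound for
$\im t=\ln T$. By periodicity and the maximum principle, \eqref{strip} holds whenever
$|\im t|\le\ln T$.

\medskip
\noindent\underline{Step 3: Return to spherical harmonics.} Write $\omega=(\omega',\omega_3)$.
Split $\cG$ into its even and odd parts in $\omega_3$, and replace $\omega_3^2$ by
$1-\omega'\cdot\omega'$. This gives entire functions $\psi^\pm$ on $\C^2$ such that
\[
\cG(\omega)=\psi^+(\omega')+\omega_3\psi^-(\omega')\qquad\text{whenever }\omega\cdot\omega=1 .
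\]
Let $\zeta\in\C$ with $|\zeta|=T/4$, and choose $t$ with $\sin t=\zeta$. Then
$e^{|\im t|}\le2|\zeta|+1\le T$ and $|\cos t|\ge1$. Applying \eqref{strip} at the two points
$(\zeta v,\pm\cos t)$, we get $|\psi^\pm(\zeta v)|\le\Xi$. By Cauchy's estimate in $\zeta$,
the homogeneous parts of degree $l$ of $\psi^\pm$ are bounded by $\Xi(4/T)^l$ on the real
unit disc. So for $l\ge1$, the function $\cG$ differs on $\mathbb S^2$ by at most
$4\Xi(4/T)^{l-1}$ from a polynomial of degree less than $l$. Such polynomials are orthogonal
to the spherical harmonics of degree $l$. This proves the first of the estimates
\begin{equation}\label{Gl}
\|\cG_l\|_{L^2(\mathbb S^2)}\le C\,\Xi\,(4b/L)^{l-1},\qquad
\|\cG_l\|_{L^2(\mathbb S^2)}\le C\,\Gamma\,\frac{(2k\eta)^l}{l!}\qquad(l\ge0),
\end{equation}
the case $l=0$ being immediate from \eqref{strip}. The second follows in the same way from
the Taylor expansion of $e^{-ik\omega\cdot(y-z)}$, since $|y-z|\le2\eta$ on the support of $g$.

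For $x\in B_R\setminus B_{r_3}$ we have $d\le|x-z|\le2R$, and so
$|h_l(k|x-z|)|\le C\,l!\,(2/(kd))^l$ by \eqref{bessel}. In the second expansion in
\eqref{expansions}, we use the first bound of \eqref{Gl} and $l!\le L^l$ for $l\le L$, and
the second bound and \eqref{eta} for $l>L$. The result is
\[
\|w\|_{L^2(B_R\setminus B_{r_3})}\le C\big(C_0^L\,\Xi+\Gamma\beta^L\big)
\le C(C_0\theta^{-3})^L\big(N^2(r_3/|z|)^N\Lambda+\beta^L\Gamma\big).
\]
Since $C_0$ does not depend on $\theta$, $\beta$, or $\eta$, we can choose $\theta$ with
$\theta\ln(C_0\theta^{-3})\le\tau/2$, and then $\beta$ with $\beta^\theta\le e^{-1-1/\tau}$.
The lemma follows.
\end{proof}

\subsection{Proofs of Theorem \ref{thm-sharp} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
Take $\tau\in(0,1)$ with $\tau\le\frac\gamma2\ln\lambda$ and $\tau\ln\lambda\le1$. Let $\eta_0$
be the radius given by Lemma~\ref{lem-small} for the point $mz$, and put $\eta=\eta_0/m$ and
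$\cO=B(mz,\eta_0)$. For an object supported in $B(z,\eta)$ we have $\hat A=I$ outside $\cO$.
Let $f=(ij,0)$ and $U=(E_\delta,H_\delta)$, so that $\cR f=(E^v,H^v)$. Set
\[
J=k(\hat A-I)U^{(2)},\qquad W=\cR J,\qquad
\mathsf y=\|U\|_{L^2(S)},\qquad\mathsf x=\|U-\cR f\|_{L^2(B_R\setminus B_{r_3})}.
\]
By Lemma~\ref{lem-unfold},
\[
(P-k)U^{(2)}=J\ \text{ in }B_{r_3},\qquad(P-k)U^{(1)}=ik\delta MU^{(1)}\ \text{ in }\Omega.
\]
In particular $\|U^{(1)}\|_{H(\curl,\Omega)}\le C\mathsf y$.

\medskip
\noindent\underline{Step 1: A rough bound on $W$.} The fields $U^{(2)}$ and $U^{(1)}$ have the
same tangential trace on $\partial B_{r_3}$. We can thus extend $U^{(2)}$ to a field
$V\in H(\curl,\R^3)$ which vanishes outside $B_{2r_3}$ and satisfies
$\|V\|_{H(\curl,B_{2r_3}\setminus B_{r_3})}\le C\mathsf y$. Then $f_1=(P-k\hat A)V$ vanishes
in $B_{r_3}$, $\|f_1\|_{L^2}\le C\mathsf y$, and $W=V-\cR f_1$. Lemma~\ref{lem-wp}, applied
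to $\hat A$ and the ball $\cO$, gives
\begin{equation}\label{W-rough}
\|W\|_{L^2(B_R\setminus\cO)}\le C\mathsf y .
\end{equation}

\medskip
\noindent\underline{Step 2: The high multipoles of $W$.} Let $f'\in L^2(B_R\setminus B_{r_3})$
and $X=\cR f'$, which is a free solution in $B_{r_3}$. Applying \eqref{green} in $B_{r_3}$ and
then in $\Omega$, we find
\begin{equation}\label{recip}
[W,f']=[J,X]=\cB_{r_3}(U^{(2)},X)=\cB_{r_2}(U^{(1)},X)+ik\delta[MU^{(1)},X]_\Omega .
\end{equation}
The last term is at most $C\delta\mathsf y\|f'\|_{L^2}$ in modulus. Formula \eqref{green}
outside $B_{r_2}$ gives
\[
\cB_{r_2}(U^{(1)},X)=\cB_{r_2}(U,X)=[U,f']-[f,X]=[U-\cR f,f'].
\]
Since $f'$ is arbitrary,
\begin{equation}\label{U-W}
\|U-\cR f-W\|_{L^2(B_R\setminus B_{r_3})}\le C\delta\mathsf y .
\end{equation}

Now let $N$ be the least integer with $\lambda^{-N}\le\delta$, and take $f'=Q_{>N}f'$. Then
$X=Q_{>N}X$, and Lemma~\ref{lem-modes} gives
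$\|X\|_{H(\curl,B_{r_2})}\le C\delta\|f'\|_{L^2}$. So both terms on the right of
\eqref{recip} are at most $C\delta\mathsf y\|f'\|_{L^2}$ in modulus, and
\begin{equation}\label{W-high}
\|Q_{>N}W\|_{L^2(B_R\setminus B_{r_3})}\le C\delta\mathsf y .
\end{equation}

\medskip
\noindent\underline{Step 3: The whole of $W$.} Each Cartesian component $w$ of $W$ is an
outgoing solution of the Helmholtz equation outside $\bar\cO$. The components of
$Q_{\le N}W$ have degree at most $N+1$, so the norm of $w_{\ge N+2}$ is bounded by that of
$Q_{>N}W$. Apply Lemma~\ref{lem-small} with $N+2$ in place of $N$. Using \eqref{W-rough},
\eqref{W-high}, and $r_3/(m|z|)=\lambda^s$, we get
\[
\|W\|_{L^2(B_R\setminus B_{r_3})}\le C\big(e^{\tau N}\lambda^{sN}\delta+e^{-N/\tau}\big)\mathsf y
\le C\delta^{1-s-\gamma/2}\mathsf y .
\]
Combined with \eqref{U-W}, this gives
\begin{equation}\label{key}
\mathsf x\le C\delta^{1-s-\gamma/2}\,\mathsf y .
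\end{equation}

\medskip
\noindent\underline{Step 4: The energy balance.} By \eqref{energy},
\begin{equation}\label{balance}
k\delta\mathsf y^2\le-\Fl_{r_3}(U),\qquad\text{with equality if the object is real}.
\end{equation}
Write $U=\cR f+(U-\cR f)$. The first term has zero flux through $\partial B_{r_3}$. The
second is an outgoing free solution outside $B_{r_3}$, and so has nonnegative flux. Only the
cross terms remain, whence $\delta\mathsf y^2\le C\|f\|_{L^2}\,\mathsf x$. By \eqref{key},
$\mathsf x^2\le C\delta^{1-2s-\gamma}\|f\|_{L^2}\,\mathsf x$. This proves a).

For b), put $\hat U=(\hat E,\hat H)$ and
\[
c_1=\|\hat U-\cR f\|_{L^2(B_R\setminus B_{r_3})}>0,\qquad
\mathsf e=\|U-\hat U\|_{H(\curl,B_R\setminus B_{r_3})}.
\]
If $\mathsf e\ge c_1/2$ there is nothing to prove, because $2s-1+\gamma>0$. Otherwise
$\mathsf x\ge c_1/2$, and \eqref{key} shows that $\delta\mathsf y^2\ge c\,\delta^{2s-1+\gamma}$.
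As the object is real, $\Fl_{r_3}(\hat U)=0$ by \eqref{energy}. Hence \eqref{balance} gives
\[
k\delta\mathsf y^2=\Fl_{r_3}(\hat U)-\Fl_{r_3}(U)
\le C\,\mathsf e\,\big(c_1+\|\hat U\|_{H(\curl,B_R\setminus B_{r_3})}\big),
\]
and b) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first show that every ball $B(z,\eta)\subset B_{r_0}$ supports a smooth, real, isotropic
object whose image is visible. Let $\chi\in C_c^\infty(B(mz,m\eta))$ be nonnegative and not
identically zero, and take the object for which $(\hat\eps,\hat\mu)=((1+t\chi)I,I)$, with
$t>0$. Choose $\psi\in C_c^\infty(B_{2r_3})$ equal to $1$ near $\bar B_{r_3}$, and put
\[
E^\pm=(\psi e^{\pm ikx_3},0,0),\qquad
U^\pm=\big(E^\pm,(ik)^{-1}\nabla\times E^\pm\big),\qquad f^\pm=(P-k)U^\pm .
\]
Then $f^\pm=(ij^\pm,0)$ with $j^\pm$ supported in $B_{2r_3}\setminus B_{r_3}$, and
$\cR f^\pm=U^\pm$. The field $\hat U=\hat U[f^+]$ solves $\hat U=U^++k\cR(\hat A-I)\hat U$. So
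$\hat U=U^++O(t)$ in $L^2(B_R)$ as $t\to0$, and
\[
[\hat U-U^+,f^-]=k[(\hat A-I)\hat U,U^-]=kt\int\chi+O(t^2).
\]
For small $t$ and $j=j^+$, we conclude that $(\hat E,\hat H)\not\equiv(E^v,H^v)$ in
$B_R\setminus B_{r_3}$.

If $r_0\le r_c$, convergence holds by Theorem~\ref{thm-lens}. If $r_0>r_c$, choose
$r_c<|z|<r_0$ and place the object above in a sufficiently small ball around $z$. By
Theorem~\ref{thm-sharp}\,a), $(E_\delta,H_\delta)$ converges to $(E^v,H^v)$, and so not to
$(\hat E,\hat H)$. Finally, let $r_0\le r_c$ and $\gamma'>2s(mr_0)-1$. Choose $|z|<r_0$ and
$\gamma>0$ with $2s(m|z|)-1+\gamma<\gamma'$. For the object above, in a sufficiently small ball
around $z$, Theorem~\ref{thm-sharp}\,b) shows that the error is not $O(\delta^{\gamma'})$.
\end{proof}

\begin{remark}
Theorem~\ref{thm-sharp}\,a) concerns small objects, whose admissible size is independent of
their coefficients and of $\delta$. It does not describe the limit for a large object which
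crosses the sphere $|x|=r_c$.
\end{remark}

\appendix
\section{Appendix: Proof of Lemma \ref{lem-wp}}

We use the standard volume integral equation. If $Z$ is an outgoing solution of
$(P-kA)Z=0$, then \eqref{energy} gives $\Fl_r(Z)\le0$ for large $r$. By Rellich's lemma and
analyticity, $Z=0$ outside $\cO$. This proves the uniqueness assertion.

A field $U$ is an outgoing solution of $(P-kA)U=f$ if and only if
\begin{equation}\label{LS}
U=\cR f+k\cR(A-I)U .
\end{equation}
It suffices to solve $\mathcal TU=\cR f$ in $L^2(\cO)$, where $\mathcal T=I-k\cR(A-I)$, and
then to extend $U$ by \eqref{LS}. Let $\Pi=\nabla\Delta^{-1}\dive$, acting on each block; it is
an orthogonal projection in $L^2(\R^3)$. By \eqref{resolvent}, $k\cR+\Pi$ has a weakly singular
kernel. Hence $\mathcal T$ is a compact perturbation of the compression to $L^2(\cO)$ of
\[
\mathcal T_0=I+\Pi(A-I)=(I-\Pi)+\Pi A .
\]
With respect to $L^2(\R^3)=\ker\Pi\oplus\operatorname{ran}\Pi$, the operator $\mathcal T_0$ is
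triangular with diagonal entries $I$ and $\Pi A\Pi$. The latter is invertible on
$\operatorname{ran}\Pi$ by the Lax--Milgram theorem, so $\mathcal T_0$ is invertible. Since
$\mathcal T_0$ is the identity on $L^2(\R^3\setminus\cO)$, its compression to $L^2(\cO)$ is
invertible too. Thus $\mathcal T$ is a Fredholm operator.

The range of $\mathcal T$ is therefore the annihilator, for $[\cdot,\cdot]_{\cO}$, of the
kernel of its transpose $I-k(A-I)\cR$. If $J$ lies in this kernel, then $Z=\cR J$ is an
outgoing solution of $(P-kA)Z=0$, and so vanishes outside $\cO$. As $f$ vanishes in $\cO$, we
get $[\cR f,J]=[f,Z]=0$. Hence $\cR f$ belongs to the range of $\mathcal T$. The solution of
least norm depends linearly on $f$ and satisfies
$\|U\|_{L^2(\cO)}\le C\|\cR f\|_{L^2(\cO)}$. Estimate \eqref{est-wp} now follows from
\eqref{LS}. \qed

\end{document}
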